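\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Haus}{\mathscr H}
\newcommand{\defeq}{\coloneqq}
\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[An explicit space without small isoperimetric sets]{An explicit space of positive curvature without small isoperimetric sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonelli and Glaudo proved that in every dimension $d\ge3$ there are a complete manifold of positive sectional curvature and a smooth strictly convex subset of $\R^d$, both with nondegenerate asymptotic cone, in which isoperimetric sets exist for volumes above $1$ and do not exist for volumes below $1$. We give a short proof of both results.

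The two spaces are the graph and the epigraph of an explicit algebraic function. The argument uses only the Wulff inequality, Brendle's inequality, and the classical variational theory of the perimeter in smooth manifolds. It also shows that in these examples an isoperimetric set exists at the threshold volume.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the following two theorems of Antonelli and Glaudo \cite[Theorems 1.1 and 1.2]{AG24}.

\begin{theorem}\label{thm:manifold}
Let $d\ge3$. There is a smooth complete Riemannian manifold $M$ of dimension $d$, with strictly positive sectional curvature and nondegenerate asymptotic cone,\footnote{In both theorems this means that all balls of radius $r>0$ in the space have volume at least $cr^d$, for a fixed $c>0$.} which contains an isoperimetric set of volume $v>0$ if and only if $v\ge1$.
\end{theorem}

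\begin{theorem}\label{thm:convex}
Let $d\ge3$. There is a closed strictly convex set $C\subseteq\R^d$, with nonempty interior, smooth boundary and nondegenerate asymptotic cone, which contains a relative isoperimetric set of volume $v>0$ if and only if $v\ge1$.
\end{theorem}

The statements in \cite{AG24} leave the case $v=1$ undecided, and are otherwise the same. Our examples can be written down at once. For $(y,t)\in\R^{n-1}\times\R$, set
\begin{equation}\label{eq:f}
 f(y,t)\defeq\sqrt{|y|^2+\varphi(t)^2},\qquad\text{where $\varphi(t)>0$ solves }\ \varphi-\frac1{\varphi^{2}}=t .
\end{equation}
Up to a dilation, $M$ is the graph of $f$ for $n=d$, and $C$ is the epigraph of $f$ for $n=d-1$.

\subsection{Overview of earlier results}
In a noncompact space, a minimizing sequence for the isoperimetric problem may drift to infinity. This is usually handled by recovering the lost mass in the pointed limits of the space at infinity \cite{RR04,Nar14,LRV22,ANP22}. Those limits can be singular even when the space is smooth, and the isoperimetric theory needed to work in them is developed in \cite{APPS22,APPS24}.

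Under nonnegative sectional curvature, isoperimetric sets exist for all volumes in dimension two \cite{Rit01,AP23}, so the assumption $d\ge3$ cannot be dropped. In any dimension they exist for large volumes if the asymptotic cone is nondegenerate \cite{LRV22,ABFP22,APPS24}.

The only earlier proof of the two theorems that we know is the original one, which is also outlined in the survey \cite{Ant25}. It starts from the product of a convex cone with a line, and cuts off the tip of the cone at a height $\varphi(t)$ that tends to zero very slowly. The function $\varphi$ is produced by a compactness argument, based on the rigidity of the sharp isoperimetric inequality in nonsmooth spaces. The resulting set is then smoothed by means of \cite{AS23} and further compactness arguments. Finally, the threshold is obtained from existence in limits at infinity, concavity of the isoperimetric profile, and mean curvature barriers in Alexandrov spaces.

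The geometric idea behind \eqref{eq:f}, namely an edge that sharpens slowly and becomes sharp only at infinity, is that of \cite{AG24}. What is new is the verification, which needs none of the steps just listed and treats the manifold and the convex set together.

\subsection{Strategy of the proof and structure of the paper}
Let $Q(E)$ be the scale-invariant isoperimetric ratio of a set $E$. As $t\to-\infty$ our space approaches the cone defined by the function $|y|$. Let $\vartheta_0$ be the ratio of a ball centered on the edge of this cone. The threshold will be the infimum of the volumes of the sets with $Q<\vartheta_0$.

The main observation is that the sharp isoperimetric inequality can be applied \emph{locally}. A set lying over a ball $U\subseteq\R^n$ is only affected by the slopes that $f$ has on $U$, and so its ratio is at least that of any cone that dominates these slopes. For the function \eqref{eq:f}, rounding the edge lowers the slope in $y$ by at least $\varphi^2/(2f^2)$, and creates a slope in $t$ of at most $\varphi^3$. When $\varphi f^2$ is small, the gain exceeds the loss. It follows that a set with $Q<\vartheta_0$ and controlled diameter can be neither very small nor very far away. The first fact makes the threshold positive. The second allows us to use the direct method above the threshold.

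Section~\ref{sec:prelim} contains the local inequality and two other general lemmas: the diameter can always be assumed to be controlled, and positive curvature rules out local minimizers of $Q$. The computations for \eqref{eq:f} are in Section~\ref{sec:construction}, and the theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs, epigraphs, and the isoperimetric ratio}
Fix $d\ge3$. To a Lipschitz function $g:\R^n\to\R$ we associate a $d$-dimensional space $X_g\subseteq\R^{n+1}$ in one of two ways:
\begin{itemize}
 \item[(M)] $n=d$ and $X_g\defeq\{(z,s):s=g(z)\}$;
 \item[(C)] $n=d-1$ and $X_g\defeq\{(z,s):s\ge g(z)\}$.
\end{itemize}
Unless a case is specified, everything below applies to both. The shear
\[
 \Psi_g(z,s)\defeq(z,s+g(z))
\]
is bi-Lipschitz and maps $X_h$ onto $X_{h+g}$ for every $h$.

We write $|E|\defeq\Haus^d(E)$, and $\omega_d$ for the volume of the unit ball of $\R^d$. Diameters are measured in $\R^{n+1}$. For smooth $g$ and $E\subseteq X_g$, we denote by $\Per(E)$ the Riemannian perimeter in case (M), and the perimeter relative to the interior of $X_g$ in case (C). The sets $E,F$ considered below are Borel, with finite perimeter and with finite positive volume. Such a set is \emph{isoperimetric} if it has the least perimeter among sets of its volume. Its \emph{isoperimetric ratio} is
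\[
 Q(E)\defeq\frac{\Per(E)^d}{d^d\,|E|^{d-1}} .
\]
With this normalization, the isoperimetric inequality of $\R^d$ reads $Q\ge\omega_d$.

If $h:\R^n\to\R$ is convex and positively $1$-homogeneous, then $X_h$ is a cone, and we set $\vartheta(h)\defeq|X_h\cap B_1|$. Note that $\Haus^{d-1}(X_h\cap\partial B_1)=d\,\vartheta(h)$. In polar coordinates,
\begin{equation}\label{eq:polar}
 \vartheta(h)=
 \begin{dcases}
  \frac1d\int_{\mathbb S^{n-1}}\frac{\sqrt{1+|\nabla h|^2}}{(1+h^2)^{d/2}}\de\Haus^{n-1}&\text{in case (M)},\\
  \frac1d\int_{\mathbb S^{n-1}}\int_{h}^\infty\frac{\mathrm ds}{(1+s^2)^{d/2}}\de\Haus^{n-1}&\text{in case (C)}.
 \end{dcases}
\end{equation}

In the rest of this section $X\defeq X_f$, where $f$ is any function such that
\begin{equation}\label{eq:standing}
 f\in C^\infty(\R^n),\qquad|\nabla f|\le1,\qquad D^2f>0 .
\end{equation}
The graph of $f$ has positive definite second fundamental form. Thus $X$ is a complete manifold of positive sectional curvature in case (M), and a closed strictly convex set with smooth boundary in case (C). Moreover, $X$ is bi-Lipschitz to $X_0$, which is $\R^d$ or a half-space. Hence $X$ has nondegenerate asymptotic cone, and there is $c_d>0$ such that
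\begin{equation}\label{eq:rough}
 \Per(E)\ge c_d|E|^{\frac{d-1}d}\qquad\text{for all }E\subseteq X .
\end{equation}

\subsection{Known results}
Besides the basic facts on sets of finite perimeter (compactness, lower semicontinuity, approximation, coarea; see \cite{Mag12}), we use the following three results.

\begin{theorem}[Wulff inequality, {\cite[Chapter 20]{Mag12}}]\label{thm:wulff}
Let $T\subseteq\R^d$ be a compact convex set with nonempty interior. Let $E\subseteq\R^d$ be a bounded set of finite perimeter, with reduced boundary $\partial^*E$ and outer normal $\nu_E$. Then
\[
 \int_{\partial^*E}\max_{p\in T}\,(p\cdot\nu_E)\de\Haus^{d-1}\ge d\,|T|^{\frac1d}|E|^{\frac{d-1}d}.
\]
\end{theorem}
The origin need not be interior to $T$, because $\int_{\partial^*E}\nu_E=0$ and so both sides are unchanged when $T$ is translated.

\begin{theorem}[Brendle, {\cite[Corollary 1.3]{Bre23}}]\label{thm:brendle}
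Let $N$ be a complete noncompact $d$-dimensional Riemannian manifold with $\Ric\ge0$, and let $o\in N$. Every bounded $E\subseteq N$ satisfies $Q(E)\ge\lim_{R\to\infty}R^{-d}|B^N_R(o)|$.
\end{theorem}
This is stated in \cite{Bre23} for smooth domains, and extends to sets of finite perimeter by approximation.

\begin{theorem}[Regularity and second variation]\label{thm:regularity}
Let $E\subseteq X$ be a bounded isoperimetric set. After a modification on a null set, $E$ is open and the following hold.
\begin{enumerate}
 \item The closure of $\partial E\cap\operatorname{int}X$ is the disjoint union of a smooth hypersurface $\Sigma$ and a closed set $S$ of Hausdorff dimension at most $d-8$ (empty if $d\le7$). The hypersurface $\Sigma$ has constant mean curvature $H$ and meets $\partial X$ orthogonally along $\partial\Sigma=\Sigma\cap\partial X$.
 \item There are $u_k\in C_c^\infty(\Sigma;[0,1])$ with $u_k\to1$ pointwise and $\int_\Sigma|\nabla u_k|^2\to0$.
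 \item If $u\in C^\infty_c(\Sigma)$ and $\int_\Sigma u>0$, then $E$ has a deformation in $X$ whose perimeter $P(v)$ is a smooth function of its volume $v$ near $|E|$, with $P'(|E|)=H$ and
 \[
  \Big(\int_\Sigma u\Big)^2P''(|E|)=\int_\Sigma\Big(|\nabla u|^2-\big(|A_\Sigma|^2+\Ric(\nu,\nu)\big)u^2\Big)-\int_{\partial\Sigma}\mathrm{II}(\nu,\nu)\,u^2 .
 \]
\end{enumerate}
\end{theorem}
Here $\nu$ is the outer normal of $\Sigma$, $A_\Sigma$ is its second fundamental form, $H=\operatorname{tr}A_\Sigma$, and $\mathrm{II}>0$ is the second fundamental form of $\partial X$. In case (M) we understand $\operatorname{int}X=X$ and $\partial X=\emptyset$. Functions in $C_c^\infty(\Sigma)$ need not vanish on $\partial\Sigma$. The three statements are collected in \cite[Proposition 2.3, Lemma 3.1, and the proof of Theorem 3.2]{BR05}; see also \cite{Gru87,Mor03} for (1) and \cite{SZ99,MR02} for (2) and (3). The ambient space is compact in \cite{BR05}, but the arguments only involve a neighborhood of $\overline E$.

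\subsection{A local isoperimetric inequality}
In case (C), the next proof is the known derivation of the Lions--Pacella inequality \cite{LP90} from the Wulff inequality; see \cite{CRS16}.

\begin{lemma}\label{lem:local}
Let $U\subseteq\R^n$ be an open ball, and let $h:\R^n\to\R$ be a convex positively $1$-homogeneous function such that
\begin{equation}\label{eq:slopes}
 \nabla f(w)\cdot z\le h(z)\qquad\text{for all }w\in U,\ z\in\R^n .
\end{equation}
Then $Q(E)\ge\vartheta(h)$ for every bounded $E\subseteq X$ with $\overline E\subseteq U\times\R$.
\end{lemma}

\begin{proof}
\textbf{Case (C).} Since $\partial X$ is smooth, $E$ has finite perimeter in $\R^d$. We apply Theorem~\ref{thm:wulff} with $T\defeq X_h\cap\overline{B_1}$. The integrand is at most $1$ everywhere. At almost every point of $\partial^*E\cap\partial X$, the normal $\nu_E$ is a positive multiple of $(\nabla f(w),-1)$ for some $w\in U$, and there the integrand is at most $0$ by \eqref{eq:slopes}. Therefore $\Per(E)\ge d\,\vartheta(h)^{1/d}|E|^{(d-1)/d}$.

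\smallskip\noindent
\textbf{Case (M).} Choose a constant $c$ such that $h-c\le f$ on $U$, and define
\[
 \tilde f(z)\defeq\max\Big\{h(z)-c,\ \sup_{w\in U}\big(f(w)+\nabla f(w)\cdot(z-w)\big)\Big\}.
\]
This function is convex and equals $f$ on $U$. By \eqref{eq:slopes}, $\tilde f-h$ is bounded. Let $g$ be a mollification of $\tilde f$. Then $g$ is smooth, convex and Lipschitz, and $g-h$ is bounded. In particular, $X_g$ is a complete manifold of nonnegative curvature. We estimate its volume growth at $o\defeq(0,g(0))$.

The convex functions $g_R(z)\defeq g(Rz)/R$ converge uniformly to $h$ as $R\to\infty$. Hence $\nabla g_R\to\nabla h$ almost everywhere and, for every $z$, the derivative of $\sigma\mapsto g_R(\sigma z)$ converges boundedly to $h(z)$ on $(0,1)$. So the length of the curve $[0,1]\ni\sigma\mapsto(\sigma z,g_R(\sigma z))$ tends to $(|z|^2+h(z)^2)^{1/2}$. If this number is less than $1$, then for large $R$ the point $(z,g_R(z))$ lies in the geodesic unit ball of $X_{g_R}=R^{-1}X_g$ centered at $o/R$. By Fatou's lemma,
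\[
 \lim_{R\to\infty}R^{-d}|B^{X_g}_R(o)|\ge\int_{\{|z|^2+h(z)^2<1\}}\sqrt{1+|\nabla h|^2}\de z=\vartheta(h).
\]
By Theorem~\ref{thm:brendle}, the set $\Psi_{g-f}(E)\subseteq X_g$ has ratio at least $\vartheta(h)$. As the mollification parameter tends to zero, $g\to f$ in $C^1_{\mathrm{loc}}(U)$, and so this ratio tends to $Q(E)$.
\end{proof}

\subsection{Diameter bound}
The following lemma is a variant of the usual truncation argument for the boundedness of isoperimetric sets. We run it on a generalized Cheeger set (see \cite{PS17} for this notion), so that no minimality of $E$ is required.

\begin{lemma}\label{lem:diameter}
There is $A=A(d)$ such that every $E\subseteq X$ contains a set $F$ with
\[
 Q(F)\le Q(E)\qquad\text{and}\qquad\diam(F)<A|E|^{\frac1d}.
\]
\end{lemma}

\begin{proof}
Let $\beta\defeq1-\frac1{2d}$, and minimize
\[
 \frac{\Per(F)}{|F|^\beta}=d\,Q(F)^{\frac1d}|F|^{-\frac1{2d}}
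\]
among the sets $F\subseteq E$. Along a minimizing sequence the perimeters are bounded, and by \eqref{eq:rough} the volumes stay away from zero. A subsequence converges in $L^1_{\mathrm{loc}}$, hence in $L^1$ because $|E|<\infty$. So a minimizer $F$ exists. Comparing it with $E$ and using $|F|\le|E|$, we get $Q(F)\le Q(E)$.

Let $x$ be one of the coordinates of $\R^{n+1}$, and put $m(s)\defeq|F\cap\{x<s\}|/|F|$. For almost every $s$,
\[
 \big(m^\beta+(1-m)^\beta\big)\Per(F)\le\Per(F\cap\{x<s\})+\Per(F\cap\{x>s\})\le\Per(F)+2|F|\,m' .
\]
The first inequality is the minimality of $F$. The second follows from the coarea formula, since $x$ is $1$-Lipschitz on $X$. Separating variables, we see that the interval $\{0<m<1\}$ has length at most
\[
 \frac{2|F|}{\Per(F)}\int_0^1\frac{\mathrm d\mu}{\mu^\beta+(1-\mu)^\beta-1}.
\]
The integral is finite because $\beta<1$, and $|F|/\Per(F)\le c_d^{-1}|E|^{1/d}$ by \eqref{eq:rough}. This holds for each coordinate. After the removal of a null set, $F$ therefore lies in a cube whose side is a dimensional multiple of $|E|^{1/d}$.
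\end{proof}

\subsection{Absence of local minimizers}
The last general lemma is the classical computation behind the concavity of the isoperimetric profile \cite{BP86,SZ99,BR05}. It takes the place of the enlargement argument in \cite[Section 2]{AG24}. An infinitesimal variation suffices here because the curvature is strictly positive.

\begin{lemma}\label{lem:nolocal}
Let $E\subseteq X$ be bounded, with $|E|\le v$ and $Q(E)<\omega_d$. If $E$ minimizes $Q$ among the sets of volume at most $v$, then $|E|=v$.
\end{lemma}

\begin{proof}
Suppose that $|E|<v$. The set $E$ is isoperimetric, so Theorem~\ref{thm:regularity} applies. Let $u$ and $P$ be as in part (3). By minimality, $P(v')\ge\Per(E)(v'/|E|)^{(d-1)/d}$ for $v'$ on both sides of $|E|$, with equality at $|E|$. Hence
\[
 H=\frac{d-1}d\,\frac{\Per(E)}{|E|},\qquad P''(|E|)\ge-\frac{d-1}{d^2}\,\frac{\Per(E)}{|E|^2}=-\frac{H^2}{(d-1)\Per(E)} .
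\]
Since $(\int_\Sigma u)^2\le\Per(E)\int_\Sigma u^2$ and $H^2\le(d-1)|A_\Sigma|^2$, the formula for $P''$ gives
\[
 \int_\Sigma\Ric(\nu,\nu)\,u^2+\int_{\partial\Sigma}\mathrm{II}(\nu,\nu)\,u^2\le\int_\Sigma|\nabla u|^2 .
\]
Taking $u=u_k$ and using Fatou's lemma, we find $\int_\Sigma\Ric(\nu,\nu)+\int_{\partial\Sigma}\mathrm{II}(\nu,\nu)\le0$. In case (M) this contradicts $\Ric>0$.

In case (C) it shows that $\partial\Sigma=\emptyset$. Then, near each point of $\partial X\setminus S$, the set $E$ either contains the interior of $X$ or is disjoint from it. The set $\partial X\setminus S$ is connected, because $\Haus^{d-2}(S)=0$, and $E$ is bounded. So the second alternative holds everywhere. Thus $\Per(E)$ is the full perimeter of $E$ in $\R^d$, and $Q(E)\ge\omega_d$, contrary to the assumption.
\end{proof}

\section{The construction}\label{sec:construction}

\subsection{Properties of \texorpdfstring{$f$}{f}}
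From now on $z=(y,t)\in\R^{n-1}\times\R$, the functions $f$ and $\varphi$ are those in \eqref{eq:f}, and $X\defeq X_f$.

The function $\varphi$ is an increasing diffeomorphism from $\R$ onto $(0,\infty)$, and
\begin{equation}\label{eq:phi}
 \varphi'=\frac{\varphi^3}{\varphi^3+2}\le\min\{1,\varphi,\varphi^3\}.
\end{equation}
It follows that $\varphi''>0$, that $\varphi'(t)\to1$ as $t\to+\infty$, and that
\[
 (\varphi\varphi')'=\varphi'\,\frac{\varphi^6+8\varphi^3}{(\varphi^3+2)^2}\le2 .
\]
We have $\nabla f=(y,\varphi\varphi')/f$ and, for $\zeta=(\eta,\tau)\in\R^{n-1}\times\R$,
\[
 f\,D^2f(\zeta,\zeta)=\varphi\varphi''\tau^2+\bigg[\,|(\eta,\varphi'\tau)|^2-\Big((\eta,\varphi'\tau)\cdot\frac{(y,\varphi)}f\Big)^2\bigg].
\]
Since $(y,\varphi)/f$ is a unit vector with nonzero last entry, the bracket is nonnegative, and it is positive if $\tau=0$ and $\eta\ne0$. Moreover, the right-hand side is at most $|\eta|^2+(\varphi\varphi')'\tau^2$. Therefore
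\begin{equation}\label{eq:hessian}
 |\nabla f|\le1,\qquad0<D^2f\le\frac2f\,\mathrm{Id}.
\end{equation}
In particular, $f$ satisfies \eqref{eq:standing}.

\subsection{The comparison cones}
The limit of $f$ under translations toward $t=-\infty$ and the blow-down of $f$ are, respectively,
\[
 h_0(y,t)\defeq|y|\qquad\text{and}\qquad h_\infty(y,t)\defeq\sqrt{|y|^2+\max\{t,0\}^2}.
\]
We set $\vartheta_0\defeq\vartheta(h_0)$.

\begin{lemma}\label{lem:cones}
We have $\vartheta(h_\infty)<\vartheta_0<\omega_d$. Moreover, there is $\kappa\in(0,1)$ such that $\vartheta(h)\ge\vartheta_0$ for each of the following functions:
\begin{enumerate}
 \item[(a)] $h(z)=\xi\cdot z+\kappa|z|$, with $|\xi|\le1$;
 \item[(b)] $h(y,t)=(1-\kappa\delta)|y|+\kappa^2\delta|t|$, with $0\le\delta\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h_\infty\ge h_0$, with strict inequality for $t>0$, and $|\nabla h_\infty|=|\nabla h_0|=1$ almost everywhere. So $\vartheta(h_\infty)<\vartheta_0$ by \eqref{eq:polar}.

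For $a,b\ge0$, let $\Phi(a,b)\defeq\vartheta(a|y|+b|t|)$. By \eqref{eq:polar}, $\Phi$ is smooth on $[0,\infty)^2$. We claim that $\partial_a\Phi(a,0)<0$ for $a>0$. In case (C) this is clear from \eqref{eq:polar}. In case (M), the set $X_{a|y|}\cap B_1$ is a graph of slope $a$ over the ellipsoid $\{(1+a^2)|y|^2+t^2<1\}$, so
\begin{equation}\label{eq:dimension}
 \Phi(a,0)=\omega_d\,(1+a^2)^{-\frac{d-2}2},
\end{equation}
and the claim holds because $d\ge3$. In particular, $\vartheta_0=\Phi(1,0)<\Phi(0,0)=\vartheta(0)\le\omega_d$.

We show that every small enough $\kappa$ works. By \eqref{eq:polar}, $\vartheta(\xi\cdot z+\kappa|z|)$ is continuous in $(\xi,\kappa)$. For $\kappa=0$ it equals $\vartheta(0)>\vartheta_0$, by rotation invariance. Since $\{|\xi|\le1\}$ is compact, this settles (a). Next, there are $c_1,c_2>0$ such that $\partial_a\Phi\le-c_1$ and $|\partial_b\Phi|\le c_2$ near $(1,0)$. For small $\kappa$ we obtain
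\[
 \Phi(1-\kappa\delta,\kappa^2\delta)-\Phi(1,0)\ge\kappa\delta\,(c_1-c_2\kappa)\ge0,
\]
which settles (b).
\end{proof}

\begin{remark}
This is the step that fails for $d=2$. In case (M) the quantity \eqref{eq:dimension} is then constant, and in case (C) there is no variable $y$.
\end{remark}

\subsection{Controlling the isoperimetric ratio}
We get upper bounds by carrying balls from the cones $X_{h_0}$ and $X_{h_\infty}$ to $X$.

\begin{lemma}\label{lem:competitors}
There is a set $E\subseteq X$ with $Q(E)<\vartheta_0$. Moreover, for every $v>0$,
\[
 \inf\{Q(E):E\subseteq X,\ |E|=v\}\le\vartheta_0 .
\]
\end{lemma}

\begin{proof}
Let $h$ be $h_0$ or $h_\infty$. For a smooth $1$-Lipschitz function $g$, put $E(g)\defeq\Psi_{g-h}(X_h\cap B_1)\subseteq X_g$. Suppose that $g_k$ are such functions, and that $\nabla g_k\to\nabla h$ pointwise on $\{y\ne0\}$. Then the differentials of the maps $\Psi_{g_k-h}$ converge boundedly to the identity outside the $2$-plane $\{y=0\}\subseteq\R^{n+1}$. This plane is $\Haus^d$-null, and it meets $\partial B_1$ in an $\Haus^{d-1}$-null set. By the area formula,
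\[
 |E(g_k)|\to\vartheta(h),\qquad\Per(E(g_k))\le\Haus^{d-1}\big(\Psi_{g_k-h}(X_h\cap\partial B_1)\big)\to d\,\vartheta(h).
\]
Thus $\limsup_kQ(E(g_k))\le\vartheta(h)$.

For the first assertion, take $h=h_\infty$ and $g_k(z)\defeq f(kz)/k$. Then $X_{g_k}$ is a dilation of $X$, and $\vartheta(h_\infty)<\vartheta_0$.

For the second, take $h=h_0$ and $g_{k,\lambda}(y,t)\defeq f(\lambda y,\lambda t-k)/\lambda$, with $\lambda>0$. A translate of $\lambda E(g_{k,\lambda})$ is a subset of $X$. Its volume is continuous in $\lambda$ and comparable to $\lambda^d$, uniformly in $k$. So this volume equals $v$ for some $\lambda=\lambda_k$ in a fixed compact subset of $(0,\infty)$. Since $\varphi(\lambda_kt-k)\to0$, the first paragraph applies to $g_k\defeq g_{k,\lambda_k}$.
\end{proof}

We come to the main estimate.

\begin{proposition}\label{prop:main}
There are $\rho>0$ and compact sets $K_r\subseteq X$, for $r>0$, with the following property. If $E\subseteq X$ satisfies $Q(E)<\vartheta_0$ and $\diam(E)<r$, then $r\ge\rho$ and $E\subseteq K_r$.
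\end{proposition}

\begin{proof}
The closure of $E$ contains a point $(z_0,f(z_0))$ of the graph of $f$. This is obvious in case (M), and in case (C) we would otherwise have $Q(E)\ge\omega_d>\vartheta_0$. Write $z_0=(y_0,t_0)$ and $\varphi_0\defeq\varphi(t_0)$, and let $U\defeq B_r(z_0)\subseteq\R^n$. Then $\overline E\subseteq U\times\R$. By Lemma~\ref{lem:local}, \emph{none of the functions in Lemma~\ref{lem:cones}~(a), (b) satisfies \eqref{eq:slopes}.}

\smallskip\noindent
\textbf{The set is close to the edge.} By \eqref{eq:hessian}, $|\nabla f-\nabla f(z_0)|\le2r/\inf_Uf$ on $U$. If this bound were at most $\kappa$, the function in (a) with $\xi=\nabla f(z_0)$ would satisfy \eqref{eq:slopes}. So $\inf_Uf<2r/\kappa$. Since $f$ is $1$-Lipschitz,
\begin{equation}\label{eq:close}
 f\le\frac{4r}\kappa\qquad\text{on }U.
\end{equation}

\smallskip\noindent
\textbf{The edge is not too sharp there.} By \eqref{eq:phi}, $\log\varphi$ is $1$-Lipschitz, so $e^{-r}\varphi_0\le\varphi\le e^r\varphi_0$ on $U$. Together with \eqref{eq:close}, this gives
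\[
 \delta\defeq\frac{\kappa^2e^{-2r}\varphi_0^2}{32\,r^2}\le\frac{\varphi^2}{2f^2}\le\frac12\qquad\text{on }U.
\]
Therefore, on $U$,
\[
 |\nabla_yf|=\sqrt{1-\frac{\varphi^2}{f^2}}\le1-\delta\le1-\kappa\delta,\qquad|\partial_tf|\le\varphi'\le\varphi^3\le e^{3r}\varphi_0^3 .
\]
If $e^{3r}\varphi_0^3\le\kappa^2\delta$, the function in (b) would satisfy \eqref{eq:slopes}. So $e^{3r}\varphi_0^3>\kappa^2\delta$. Dividing by $e^{3r}\varphi_0^2$ and using \eqref{eq:close} again, we arrive at
\[
 \frac{\kappa^4e^{-5r}}{32\,r^2}<\varphi(t_0)\le\sqrt{|y_0|^2+\varphi(t_0)^2}\le\frac{4r}\kappa .
\]
The two outer terms give $r^3e^{5r}>\kappa^5/128$, which bounds $r$ from below. The whole chain confines $(y_0,t_0)$ to a compact set that depends only on $r$. Since $E$ lies within distance $r$ of $(z_0,f(z_0))$, the proof is complete.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:manifold} and~\ref{thm:convex}]
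Since $f$ satisfies \eqref{eq:standing}, the space $X$ has the geometric properties required in Theorem~\ref{thm:manifold} in case (M), and those required in Theorem~\ref{thm:convex} in case (C). Define
\[
 v_0\defeq\inf\{|E|:E\subseteq X,\ Q(E)<\vartheta_0\}.
\]
By Lemma~\ref{lem:competitors}, $v_0<\infty$. If $Q(E)<\vartheta_0$, then Proposition~\ref{prop:main}, applied to the subset given by Lemma~\ref{lem:diameter}, yields $A|E|^{1/d}\ge\rho$. Hence $v_0>0$. We show that $X$ contains an isoperimetric set of volume $v$ if and only if $v\ge v_0$. Both theorems then hold for the dilated space $v_0^{-1/d}X$.

\smallskip\noindent
\textbf{Nonexistence for $v<v_0$.} Suppose that $E$ is isoperimetric with volume $v$, and fix $v'\in(v,v_0)$. By Lemma~\ref{lem:competitors}, $Q(E)\le\vartheta_0$. By Lemma~\ref{lem:diameter}, there is a bounded $F\subseteq E$ with $Q(F)\le\vartheta_0<\omega_d$. On the other hand, every set of volume at most $v'$ has ratio at least $\vartheta_0$, by the definition of $v_0$. So $F$ minimizes $Q$ among these sets. Since $|F|<v'$, this contradicts Lemma~\ref{lem:nolocal}.

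\smallskip\noindent
\textbf{Existence for $v\ge v_0$.} Let $q\defeq\inf\{Q(E):|E|\le v\}$. By Lemma~\ref{lem:competitors}, $q\le\vartheta_0$. There are sets $E_k\subseteq X$ such that
\[
 Q(E_k)<\vartheta_0,\qquad\limsup_{k\to\infty}Q(E_k)\le q,\qquad\limsup_{k\to\infty}|E_k|\le v .
\]
Indeed, if $q<\vartheta_0$, we take a minimizing sequence for $q$. If $q=\vartheta_0$, we take a minimizing sequence for the infimum that defines $v_0$.

Replacing $E_k$ with the subset given by Lemma~\ref{lem:diameter} preserves these three properties. So we may assume that $\diam(E_k)<r$, with $r$ independent of $k$. By Proposition~\ref{prop:main}, all the $E_k$ lie in the compact set $K_r$. Their perimeters are bounded, and their volumes are at least $v_0$. Hence a subsequence converges in $L^1$ to a bounded set $E$ with $v_0\le|E|\le v$. By lower semicontinuity, $Q(E)\le q<\omega_d$. Thus $E$ minimizes $Q$ among the sets of volume at most $v$, and Lemma~\ref{lem:nolocal} gives $|E|=v$. In particular, $E$ is an isoperimetric set of volume $v$.
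\end{proof}

\end{document}
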